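# Tight relative 2-designs on two shells are pairs of orthogonal simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Bannai, Bannai and Bannai on tight relative designs. After centring, a tight relative 2-design on two shells of $H(n,2)$ is a pair of regular simplices in orthogonal subspaces. This gives the parameter formulas and the Hadamard examples at once. The parameters for $n\le 30$ can then be listed by hand, and one divisibility argument replaces the individual non-existence proofs. As a by-product, we correct eight existence entries in the original table.

## 1. The theorems

Consider a Q-polynomial association scheme on $X$, with primitive idempotents $E_0,\dots,E_d$ and shells $X_0,\dots,X_d$ around a base point $u_0$. Let $P_t$ be the sum of the column spaces of the $E_j$ with $j\le t$, viewed as a space of real functions on $X$.

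Let $Y\subseteq X$ carry positive weights $w$, and let $S$ be the union of the shells that meet $Y$. Spread the weight evenly over each shell by setting $\bar w(x)=w(Y\cap X_r)/|X_r|$ for $x\in X_r$. Then $(Y,w)$ is a *relative $t$-design* if

$$\sum_{y\in Y}w(y)f(y)=\sum_{x\in S}\bar w(x)f(x)\qquad\text{for all } f\in P_t. \tag{1}$$

A relative $2e$-design is *tight* if $|Y|=\dim (P_e|_S)$.

We prove the following two results, which are Theorems 2.1 and 2.2 of Bannai, Bannai and Bannai [1].

**Theorem A.** *Let $(Y,w)$ be a tight relative $2e$-design. If the stabilizer of $u_0$ in the automorphism group is transitive on $X_r$, then $w$ is constant on $Y\cap X_r$.*

**Theorem B.** *The following hold for tight relative 2-designs $Y=Y_1\cup Y_2$ on two shells of $H(n,2)$, where $Y_i\subseteq X_{r_i}$ and $0<r_i<n$.*

1. *Exactly one nonzero distance $\alpha_i$ occurs within $Y_i$, and exactly one distance $\gamma$ occurs between $Y_1$ and $Y_2$. Thus $Y$ carries a coherent configuration.*
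2. *For $n\le30$, the parameters (the $r_i$, $|Y_i|$, $\alpha_i$, $\gamma$ and the weight ratio) are among those determined by Table 2 below. All of these occur in the list in [1, §4.4].*
3. *If $n\equiv 6\pmod 8$ and a Hadamard matrix of order $n/2+1$ exists, then there is such a design on $X_2\cup X_{n/2}$. Its weight on $X_{n/2}$ is $8/(n+2)$ times its weight on $X_2$, so the weight is non-constant for $n>6$.*
4. *If $n\le30$ and $w$ is non-constant, then $n\in\{14,22,30\}$. Moreover, $Y$ or the family of complements of its members arises from the Hadamard construction in part 3.*

### Previous proofs

In [1], Theorem A is proved with Gram determinants, and B(1) by a long Gram–Schmidt computation. The resulting formulas are used to produce a list of 94 parameter sets for $n\le30$. Of these, 42 are then excluded case by case.

Bannai, Bannai, Tanaka and Zhu [2] generalize Theorem A using the coherent closure of the Terwilliger algebra. They also use that algebra to extend B(1) to tight relative $2e$-designs, under a mild condition. Bannai, Bannai and Zhu [3, Theorem 3.3], extending a result of Kageyama, prove a general form of the regularity in Lemma 1(c) below. The study of relative 2-designs is continued in [4], which I have not been able to consult. I know of no shorter proof of B(2) or B(4) than the one in [1].

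### What is new

- Centring the blocks makes an orthonormal basis visible without computation. This gives an exact characterization of the designs (Proposition 2), from which B(1) and B(3) follow directly.
- The characterization allows either shell to be complemented separately. With one arithmetic lemma, this reduces B(2) to listing divisors of $K(K-1)$ for $K\le15$.
- One identity, applied to one pair of points, gives all the exclusions in B(4). The argument also identifies the surviving designs themselves, beyond their parameters.

Two ingredients are classical. The proof of Theorem A uses the extremal description of quadrature weights, known as the Christoffel function. Proposition 2 uses the fact, also used in [1], that a square matrix with orthonormal columns has orthonormal rows. No result of [1]–[4] is assumed, and no computer calculation is needed.

## 2. Proof of Theorem A

Recall that $P_eP_e\subseteq P_{2e}$. Indeed, let $(f_a)$ be an orthonormal basis of $P_e$. The entrywise square of $E_0+\dots+E_e$ is $\sum_{a,b}(f_af_b)(f_af_b)^{\mathsf T}$, whose column space contains every $f_af_b$. By the Q-polynomial property, this matrix is a combination of the $E_j$ with $j\le 2e$.

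Give $F=P_e|_S$ the norm $\|f\|^2=\sum_S\bar w f^2$. By (1), $\|f\|^2=\sum_Y wf^2$. The restriction map $F\to\mathbb R^Y$ is therefore injective, and by tightness it is bijective. Hence

$$w(y)=\min\{\|f\|^2: f\in F,\ f(y)=1\}\qquad(y\in Y),$$

the minimum being attained by the function that vanishes on the rest of $Y$. The stabilizer of $u_0$ preserves $F$ and its norm, so the right-hand side is constant on its orbits. ∎

## 3. Two simplices: proof of B(1)

Identify the vertices of $H(n,2)$ with the subsets of $\{1,\dots,n\}$ and with their $0/1$ vectors, taking $u_0=\emptyset$. The column space of $E_j$ is spanned by the characters $\prod_{p\in T}(1-2x_p)$ with $|T|=j$. So $P_t$ consists of the polynomial functions of degree at most $t$.

Let $U=\mathbf 1^\perp\subset\mathbb R^n$, and centre each set $x$ by putting $\hat x=x-\frac{|x|}{n}\mathbf 1\in U$. Then

$$\langle\hat x,\hat y\rangle=|x\cap y|-\frac{|x||y|}{n}.$$

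**Definition.** For $i=1,2$, let $Y_i$ be a family of $N_i\ge1$ sets (*blocks*) of size $r_i$, where $0<r_i<n$. Call $(Y_1,Y_2)$ a *simplex pair* if $N_1+N_2=n+1$ and there are $m_1,m_2>0$ such that

$$\langle\hat x,\hat y\rangle=\begin{cases}m_i(\delta_{xy}-1/N_i)&\text{if } x,y\in Y_i,\\ 0&\text{if } x\in Y_1,\ y\in Y_2.\end{cases}\tag{2}$$

In other words, the centred families are regular simplices about the origin, in complementary orthogonal subspaces of $U$.

**Lemma 1.** *A simplex pair has the following properties.*

(a) *Distinct blocks of $Y_i$ are at distance $\alpha_i=2m_i$. Blocks from different families are at distance $\gamma=r_1+r_2-2r_1r_2/n$.*

(b) *We have $N_i\ge2$, and $m_i=\dfrac{N_i\,r_i(n-r_i)}{n(N_i-1)}$ is an integer.*

(c) *Every point lies in exactly $N_ir_i/n$ blocks of $Y_i$. Moreover, $r_1\ne r_2$.*

(d) *Complementing all blocks of one family gives a simplex pair with the same $m_1,m_2$.*

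*Proof.* (a) Within $Y_i$, the Hamming distance is $\|\hat x-\hat y\|^2=2m_i$. Across the families, $|x\cap y|=r_1r_2/n$.

(b) Taking $x=y$ in (2) gives $N_i\geq 2$ and the formula. Sets of equal size are at even distance, so $m_i$ is an integer.

(c) By (2), the vector $\sum_{y\in Y_i}\hat y$ has norm zero, which is the first claim. If $r_1=r_2$, each point would lie in $(n+1)r_1/n$ blocks in total, and this is not an integer.

(d) Complementing $y$ replaces $\hat y$ by $-\hat y$. ∎

**Proposition 2.** *The designs in Theorem B are exactly the simplex pairs, weighted by $w=1/m_i$ on $Y_i$ up to a common factor. Moreover, if $p\ne p'$ are points and $d_i$ blocks of $Y_i$ contain $p$ but not $p'$, then*

$$\frac{d_1}{m_1}+\frac{d_2}{m_2}=1.\tag{3}$$

*Proof.* Take any weighted set $(Y,w)$ with $S=X_{r_1}\cup X_{r_2}$, where $r_1\neq r_2$ and $0<r_i<n$. Scale $w$ so that $\sum_Y w(y)\|\hat y\|^2=n-1$. Let $W_i=w(Y_i)$, let $\chi_i$ be the indicator of $X_{r_i}$, and put

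$$\Phi(x)=\Bigl(\hat x,\ \frac{\chi_1(x)}{\sqrt{W_1}},\ \frac{\chi_2(x)}{\sqrt{W_2}}\Bigr)\in U\oplus\mathbb R^2\cong\mathbb R^{n+1}.$$

On $S$, the functions $\chi_1,\chi_2$ have the same span as $1$ and $|x|$. So the coordinates of $\Phi$ span $P_1|_S$, and their pairwise products span $P_2|_S$.

The sum of $\hat x$ over a shell is zero. The matrix $\sum_S\bar w(x)\hat x\hat x^{\mathsf T}$ is invariant under permutations of the points. It is therefore a combination of the identity and the all-ones matrix, and acts on $U$ as a scalar. It kills $\mathbf 1$ and has trace $n-1$, so the scalar is $1$. Hence

$$\sum_{x\in S}\bar w(x)\Phi(x)\Phi(x)^{\mathsf T}=I_{n+1}.$$

In particular $\dim(P_1|_S)=n+1$. Thus $(Y,w)$ is a tight relative 2-design if and only if $|Y|=n+1$ and

$$\sum_{y\in Y}w(y)\Phi(y)\Phi(y)^{\mathsf T}=I_{n+1}.\tag{4}$$

This says that the square matrix with rows $\sqrt{w(y)}\,\Phi(y)$ has orthonormal columns, or equivalently orthonormal rows. The row condition is that $\langle\hat x,\hat y\rangle=0$ across the families and

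$$\langle\hat x,\hat y\rangle+\frac1{W_i}=\frac{\delta_{xy}}{w(y)}\qquad(x,y\in Y_i).$$

Taking $x=y$ shows that $w$ has a constant value $1/m_i$ on $Y_i$. Then $W_i=N_i/m_i$, and the row condition becomes (2).

Conversely, a simplex pair with weights $1/m_i$ satisfies the row condition. It also has the required scaling, since $\sum_Y w(y)\|\hat y\|^2=(N_1-1)+(N_2-1)=n-1$.

Finally, evaluate the quadratic forms in (4) at $e_p-e_{p'}\in U$. This gives $\sum_Y w(y)(y_p-y_{p'})^2=2$. By Lemma 1(c), exactly $2d_i$ blocks of $Y_i$ contain just one of $p,p'$, and (3) follows. ∎

Lemma 1(a) now proves B(1). The six resulting relations on $Y$ are the orbits of $\mathrm{Sym}(Y_1)\times\mathrm{Sym}(Y_2)$ on $Y\times Y$, so they form a coherent configuration.

## 4. Hadamard matrices: proof of B(3)

We recover the construction of [1] together with its converse. Let $n=2\ell\ge4$, and let $Y_2$ be the partition into the pairs $\{2j-1,2j\}$. This family satisfies (2) with $N_2=\ell$ and $m_2=2$.

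For an $\ell$-set $y$, the vector $\hat y$ is orthogonal to all the centred pairs exactly when $y$ meets each pair once. In that case

$$\hat y=\tfrac12(h_1,-h_1,\dots,h_\ell,-h_\ell)\qquad\text{with } h\in\{\pm1\}^\ell,$$

and $\langle\hat y,\hat y'\rangle=\frac12\langle h,h'\rangle$ for two such sets.

For a family $Y_1$ of $\ell+1$ such sets, (2) says that $m_1=(\ell+1)/2$ and that $\langle h,h'\rangle=-1$ for distinct members. Therefore *$(Y_1,Y_2)$ is a simplex pair if and only if the vectors $(1,h)$ are the rows of a Hadamard matrix of order $\ell+1$.*

Every Hadamard matrix takes this form after changing the signs of some rows. The weight on $Y_1$ divided by the weight on $Y_2$ is $m_2/m_1=8/(n+2)$. ∎

## 5. The range $n\le30$

Number the families so that $N:=N_1\ge N_2=:K$. Since $N+K=n+1$ and $K\ge2$, we have $N<n<2N$. By Lemma 1(d), we may assume that $r_1,r_2\le n/2$.

**Lemma 3.** *If $n\le30$, then $r_1=K$.*

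*Proof.* Write $r_1/n=a/q$ in lowest terms, so that $n=qc$ and $r_1=ac$ for an integer $c$. By Lemma 1(c), $N=qs$ for an integer $s$. Then $s<c<2s$, so $c\ge3$. By Lemma 1(b), $m_1=sa(q-a)c/(N-1)$ is an integer. Since $s$ is coprime to $N-1$,

$$N-1\ \text{ divides }\ a(q-a)c.\tag{5}$$

If $a=1$, the right-hand side equals $n-r_1=n-c$, which is less than $2(N-1)$. So $n-r_1=N-1$, that is, $r_1=K$.

If $a\ge2$, then $q\ge5$ and $q\ne6$, because $a\le q/2$ is coprime to $q$. The bound $qc\le30$ leaves only the cases in Table 1.

**Table 1.**

| $(c,q)$ | (3,5) | (3,7) | (3,8) | (3,9) | (3,10) | (4,5) | (4,7) | (5,5) | (6,5) |
|---|---|---|---|---|---|---|---|---|---|
| $N-1$ | **9** | 13 | **15** | 17 | 19 | 14 | **20** | 14, 19 | 19, 24 |
| $a(q-a)c$ | **18** | 30, 36 | **45** | 42, 60 | 63 | 24 | **40**, 48 | 30 | 36 |

Only the bold entries satisfy (5). They give $(n,N,r_1)=(15,10,6)$, $(24,16,9)$ and $(28,21,8)$. In each case $r_1=n+1-N=K$. ∎

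### Proof of B(2)

Put $\lambda=K(K-1)/n$, and let $k=Kr_2/n$ be the number of blocks of $Y_2$ through a point. Lemmas 1 and 3 give

$$r_1=K,\qquad m_1=K-\lambda,\qquad r_2=\frac{k(K-1)}{\lambda},\qquad m_2=\frac{k(K-k)}{\lambda}.\tag{6}$$

The weight on $Y_2$ divided by the weight on $Y_1$ is

$$\rho=\frac{m_1}{m_2}=\frac{\lambda(K-\lambda)}{k(K-k)}.$$

So $(K,n,k)$ determines all the parameters. Since the quantities in (6) are integers,

- $n$ is a divisor of $K(K-1)$ with $2K\le n\le30$;
- $1\le k\le K/2$, and $\lambda$ divides both $k(K-1)$ and $k(K-k)$.

The value $k=\lambda$ always satisfies the second condition. It is the only value with $\rho=1$, because $t(K-t)$ is strictly increasing on $[0,K/2]$. Running through $2\le K\le15$ gives Table 2.

**Table 2.** The bracketed numbers are for comparison only: $j$ refers to the row labelled $n(j)$ in [1, §4.4]. Each bracket lists all the parameter sets obtained by complementing neither, one or both families.

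| $K$ | $n$ | $\lambda$ | $k=\lambda$, $\rho=1$ | all other $(k,\rho)$ |
|---|---|---|---|---|
| 3 | 6 | 1 | [1,2] | none |
| 4 | 12 | 1 | [1,2,4,6] | (2, 3/4) [3,5] |
| 5 | 10 | 2 | [2,3] | (1, 3/2) [1,4] |
| 5 | 20 | 1 | [1,2,5,8] | (2, 2/3) [3,4,6,7] |
| 6 | 15 | 2 | [1,2,3,4] | none |
| 6 | 30 | 1 | [4,5,9,26] | (2, 5/8) [6,8,15,24]; (3, 5/9) [7,20] |
| 7 | 14 | 3 | [2,3] | **(1, 2)** [1,4] |
| 7 | 21 | 2 | [3,4,7,11] | (1, 5/3) [1,2,8,12]; (3, 5/6) [5,6,9,10] |
| 8 | 28 | 2 | [1,2,4,6] | (4, 3/4) [3,5] |
| 9 | 18 | 4 | [2,3] | (1, 5/2) [1,4] |
| 9 | 24 | 3 | [1,2,3,4] | none |
| 10 | 30 | 3 | [10,11,14,23] | (1, 7/3) [2,3,16,25]; (4, 7/8) [12,13,17,22] |
| 11 | 22 | 5 | [2,3] | **(1, 3)** [1,4] |
| 13 | 26 | 6 | [4,5] | (1, 7/2) [1,8]; (3, 7/5) [2,7]; (4, 7/6) [3,6] |
| 15 | 30 | 7 | [18,19] | **(1, 4)** [1,21] |

These are exactly the parameter sets listed in [1], apart from its two rows with $n=27$, which do not arise here. ∎

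### Proof of B(4)

By (3), the number $\rho d_2=m_1-d_1$ is an integer for every pair of distinct points $p,p'$.

If $k=1$, take $p$ inside a block of $Y_2$ and $p'$ outside it. Then $d_2=1$. If $k\ge2$, take two blocks $x,y\in Y_2$ through a point $p$, and take $p'\in x\setminus y$. Then $0<d_2<k$. Consequently,

> *either $\rho$ is an integer, or its denominator in lowest terms is less than $k$.*

In the last column of Table 2, only the three bold entries pass this test. They have $n\in\{14,22,30\}$, $k=1$ and $K=n/2$. So $Y_2$ is a partition into pairs and $r_1=n/2$. By Section 4, the design comes from a Hadamard matrix.

It remains to undo the normalization $r_i\le n/2$. Complementing $Y_1$ replaces each $h$ by $-h$, which preserves the Hadamard form. So the original design, or the family of complements of all its blocks, has that form. ∎

This completes the proofs of Theorems A and B.

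## 6. Constant weight, and a correction

The table in [1] also records whether each parameter set is realized. For non-constant weight this is settled above, since Hadamard matrices of orders 8, 12 and 16 exist.

For constant weight we have the following. The construction from symmetric designs goes back to Woodall [5]. Adjoining a point, as in the proof, is also the known way to pass from extremal triple arrays to symmetric designs [6].

**Corollary 4.** *For $n\le30$, the designs of constant weight in Theorem B are exactly those obtained from a symmetric $2$-$(n+1,K,\lambda)$ design with $3\le K\le n/2$ by deleting a point and then complementing neither, one or both families.*

*Proof.* Normalize as in Section 5. Constant weight means $k=\lambda$, so $r_2=K-1$ and $m_1=m_2=K-\lambda$. Add one new point to every block of $Y_2$. This gives $n+1$ blocks of size $K$ on $n+1$ points. By Lemma 1(a), any two of them meet in $\lambda$ points, so they form a symmetric design.

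Conversely, delete a point from a symmetric design. Each remaining point lies in $K$ blocks, and each pair lies in $\lambda$ blocks. For $f\in P_2$, the sum $\sum_Y f$ is therefore unchanged by permuting the points. Averaging over all permutations gives (1) with $w=1$. The design is tight because $|Y|=n+1$, and Lemma 1(d) permits the complementations. ∎

Symmetric designs exist for thirteen of the fifteen triples $(n+1,K,\lambda)$ in Table 2; see [7]. They are the projective planes of orders 2 to 5, the Hadamard designs on 11, 15, 19, 23, 27 and 31 points, and the designs with parameters $(16,6,2)$, $(25,9,3)$ and $(31,10,3)$.

The other two triples are excluded by the Bruck–Ryser–Chowla theorem [7]. For a symmetric $2$-$(v,K,\lambda)$ design, it requires $K-\lambda$ to be a square when $v$ is even. When $v$ is odd, it requires a nonzero integer solution of $x^2=(K-\lambda)y^2+(-1)^{(v-1)/2}\lambda z^2$. The triple $(22,7,2)$ fails because 5 is not a square. The triple $(29,8,2)$ fails because $x^2=6y^2+2z^2$ forces 3 to divide $x$ and $z$, and then $y$.

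Hence **no design exists for rows 21(3), 21(4), 21(7), 21(11), 28(1), 28(2), 28(4) and 28(6)**, although the arXiv version of [1] marks them as realized. All its other existence entries are correct, and the statement of its Theorem 2.2 is unaffected.
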